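\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\co}{c_o^*}

\begin{document}

\title[Self-commutators in operator ideals]{Self-commutators with optimal singular values\\ and a Fan--Fong theorem for every operator ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every operator ideal $J$, which selfadjoint operators have the form $X^*X-XX^*$ with $X\in J$. Fan and Fong solved this problem in 1980 for the ideal of all compact operators. To a compact selfadjoint operator $T$ we attach an explicit sequence $\gamma(T)$, built from the partial sums of its positive and of its negative eigenvalues. Every compact solution of $X^*X-XX^*=T$ satisfies $s_n(X)^2\ge\gamma_n(T)$, and if $\gamma_n(T)\to0$ there is a solution with $s_n(X)^2\le66\,\gamma_{\lceil n/12\rceil}(T)$. Hence there is a solution in $J$ if and only if $\diag\gamma(T)\in J^2$. This covers all Schatten classes, and for matrices it gives the size of the best solution in every unitarily invariant norm, up to an absolute constant. The proof splits the eigenvalues into subsequences and couples these by T-transforms, which also appear in the proof of the infinite dimensional Schur--Horn theorem of Kaftal and Weiss.
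\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

A \emph{self-commutator} is an operator of the form $[X^*,X]=X^*X-XX^*$. Equivalently, it is $i$ times the commutator of two selfadjoint operators. The self-commutators of matrices, of bounded operators and of compact operators have long been known. Write $T=T_+-T_-$ for the decomposition of a selfadjoint operator into its positive and negative parts.

\begin{theorem}\label{T:1.1}
Let $T$ be a bounded selfadjoint operator on a separable Hilbert space $H$.
\begin{enumerate}
\item[(i)] \textbf{Thompson} \cite{Th}. If $\dim H<\infty$, then $T$ is a self-commutator if and only if $\tr T=0$.
\item[(ii)] \textbf{Radjavi} \cite{Ra}. If $\dim H=\infty$, then $T$ is a self-commutator if and only if its essential numerical range contains $0$.
\item[(iii)] \textbf{Fan and Fong} \cite{FF}. If $T$ is compact, then $T$ is the self-commutator of a compact operator if and only if $\tr T_+=\tr T_-$, where both traces may be infinite.
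\end{enumerate}
\end{theorem}

The purpose of this paper is to answer the same question for an arbitrary two-sided ideal $J$ of compact operators: \emph{which operators are self-commutators of elements of $J$?} This is the case of selfadjoint factors in the single commutator problem for ideals, which Pearcy and Topping \cite{PT} raised for the compact operators and the Schatten classes. To our knowledge it has remained open for every Schatten class, including the Hilbert--Schmidt class.

Much more is known about \emph{sums} of commutators. After work of Weiss \cite{We} and Kalton \cite{Ka}, Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} characterized the normal operators in the linear span $[J,J]$ of the commutators of $J$ through the arithmetic means of their eigenvalues. That condition is necessary for our problem, but it is far from sufficient (Example \ref{E:5.3}). The classical sufficient condition comes from weighted shifts. If the eigenvalues of $T$ can be listed so that the partial sums $w_n$ are nonnegative, then the shift with weights $\sqrt{w_n}$ has self-commutator $T$. Shifts, however, can be far from optimal (Example \ref{E:3.4}). Among related results, Fong \cite{Fo} estimated the operator norm of a solution for matrices, Belti\c{t}\u{a}, Patnaik and Weiss \cite{BPW} studied the equation $[X^*,X]=T$ in classical Lie algebras of compact operators, and Wen, Fang and Yao \cite{WFY} solved it in type II$_1$ factors.

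Our answer is expressed by one sequence. As usual, $s(X)=\langle s_n(X)\rangle$ denotes the singular values of a compact operator $X$, in nonincreasing order and completed by zeros if necessary.

\begin{definition}\label{D:1.2}
For a compact selfadjoint operator $T$ let $a:=s(T_+)$, $b:=s(T_-)$, and
\[
A(n):=\sum_{j=1}^na_j,\qquad B(n):=\sum_{j=1}^nb_j,\qquad A(0)=B(0):=0 .
\]
For $n\ge1$ set
\[
\gamma_n(T):=\sup_{r\ge1}\frac1r\max\big\{A(r)-B(n-1),\ B(r)-A(n-1)\big\}.
\]
\end{definition}

The sequence $\gamma(T)$ tends to $0$ precisely when $\tr T_+=\tr T_-$. Our main result is that it then describes the smallest possible singular values of a solution, simultaneously for all $n$:
\begin{itemize}
\item If $X$ is compact and $[X^*,X]=T$, then $s_n(X)^2\ge\gamma_n(T)$ for all $n$ (Proposition \ref{P:2.2}).
\item If $\tr T_+=\tr T_-$, then $[X^*,X]=T$ for some $X$ with $s_n(X)^2\le66\,\gamma_{\lceil n/12\rceil}(T)$ for all $n$ (Theorem \ref{T:4.1}).
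\end{itemize}
Ideals do not see the constants $66$ and $12$, which we have not tried to optimize. We obtain the following consequences.
\begin{itemize}
\item $T$ is the self-commutator of an element of $J$ if and only if $\diag\gamma(T)\in J^2$ (Theorem \ref{T:5.1}). For the Schatten class $\mathcal L_p$ the condition is $\sum_n\gamma_n(T)^{p/2}<\infty$.
\item For a Hermitian matrix $T$ of trace zero and any unitarily invariant norm, the least norm of $X^*X$ over all solutions $X$ is within a factor $792$ of the norm of $\diag\gamma(T)$ (Corollary \ref{C:4.2}).
\item The trace condition of Fan and Fong suffices for all selfadjoint $T\in J^2$ if and only if either $J=K(H)$, or $J^2$ is contained in the trace class and is stable under taking tail sums (Theorem \ref{T:5.4}).
\end{itemize}
The difference between one commutator and several shows already for the test operator of \cite{We}, $T=\diag\langle\sum_n\xi_n,-\xi_1,-\xi_2,\dots\rangle$, where $\xi$ is nonnegative, nonincreasing and summable:
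\begin{alignat*}{2}
T\in[\mathcal L_2,\mathcal L_2]\ &\Longleftrightarrow\ \textstyle\sum_n\xi_n\log n<\infty&\qquad&\text{(\cite{We})},\\
T=[X^*,X]\text{ for some }X\in\mathcal L_2\ &\Longleftrightarrow\ \textstyle\sum_nn\,\xi_n<\infty&&\text{(Example \ref{E:5.3})}.
\end{alignat*}

The method shares its use of T-transforms with the proof by Kaftal and Weiss \cite{KW} of the Schur--Horn theorem for positive compact operators. A \emph{T-transform} replaces two numbers by two convex combinations of them with the same sum. Building on Markus \cite{Ma}, they realize a majorization by an infinite product of T-transforms and check that nothing is lost at infinity. For nonsummable sequences they first partition the two sequences into subsequences with matching sums, and then form a direct sum.

We likewise partition the eigenvalues of $T$ into subsequences, called \emph{chains}, each of which is to carry a weighted shift with small weights. In our problem no choice of partition can in general make the sums match. We therefore use a T-transform to cut the missing amount off an eigenvalue lying on another chain. This is possible when the other chain passes at a sufficient height (Lemma \ref{L:2.3}). The new ingredient is a greedy procedure, given in Section \ref{S:3}, which meets this requirement and keeps all the weights of the order prescribed by $\gamma(T)$. Section \ref{S:4} passes from finite to infinite rank, and Section \ref{S:5} contains the applications to ideals. We do not solve the single commutator problem for factors that are not selfadjoint; see Remark \ref{R:5.6}.

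\section{Notations and preliminaries on the sequence $\gamma(T)$}\label{S:2}

Throughout, $H$ is a separable complex Hilbert space. It may be finite dimensional until Section \ref{S:5}. We write $\co$ for the cone of nonincreasing sequences tending to $0$, and $(D_m\xi)_n:=\xi_{\lceil n/m\rceil}$ for the $m$-fold ampliation of $\xi$. The symbols $a,b,A,B$ always refer to Definition \ref{D:1.2}, and we write $\gamma$ for $\gamma(T)$ when $T$ is understood.

\begin{lemma}\label{L:2.1}
Let $T$ be compact and selfadjoint.
\begin{enumerate}
\item[(i)] The sequence $\gamma(T)=\gamma(-T)$ is nonnegative and nonincreasing, and $\gamma_1=\|T\|$.
\item[(ii)] For $n\ge0$, $\gamma_{n+1}$ is the least $y\ge0$ such that
\[
\sum_j(a_j-y)_+\le B(n)\qquad\text{and}\qquad\sum_j(b_j-y)_+\le A(n).
\]
\item[(iii)] $\gamma_n\to0$ if and only if $\tr T_+=\tr T_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r=n$ the two numbers under the maximum have sum $a_n+b_n\ge0$, so $\gamma_n\ge 0$. The other assertions are clear.

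(ii) This follows from $\sup_{r\ge0}(A(r)-ry)=\sum_j(a_j-y)_+$ and the same identity for $B$.

(iii) If $\tr T_+>\tr T_-$, choose $r$ with $A(r)>\tr T_-$. Then $\gamma_n\ge(A(r)-\tr T_-)/r>0$ for all $n$. The case $\tr T_+<\tr T_-$ is symmetric. Now let the traces be equal and let $\varepsilon>0$. Since $a$ and $b$ tend to $0$, there is an $R$ such that $A(r),B(r)\le\varepsilon r$ for all $r>R$. For all large $n$ we have $A(R)\le B(n-1)+\varepsilon$ and $B(R)\le A(n-1)+\varepsilon$. For those $n$, $\gamma_n\le\varepsilon$.
\end{proof}

We will use the following reformulation of the problem. If $P,Q$ are positive and compact with $s(P)=s(Q)$, there is a partial isometry $V$, with initial space the closure of the range of $P$, such that $Q=VPV^*$. Then $X:=VP^{1/2}$ satisfies
\begin{equation}\label{e:PQ}
X^*X=P,\qquad XX^*=Q .
\end{equation}
So solving $[X^*,X]=T$ amounts to writing $T=P-Q$ with $P,Q\ge0$ and $s(P)=s(Q)$.

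\begin{proposition}\label{P:2.2}
If $X$ is compact and $T=[X^*,X]$, then $s_n(X)^2\ge\gamma_n(T)$ for every $n$.
\end{proposition}

\begin{proof}
Let $P:=X^*X$, $Q:=XX^*$ and $x:=s(P)=s(Q)$. Fix $r\ge1$ and $n\ge0$. Choose a projection $E$ of rank at most $r$ with $\tr(ET)=A(r)$, and a projection $F$ of rank at most $n$ with $\tr(FQ)=\sum_{j\le n}x_j$. Then $G:=E\vee F$ has rank at most $n+r$, and $G-E$ has rank at most $n$. By Ky Fan's maximum principle \cite{Fa},
\[
\tr(GT)\ge A(r)-B(n),\qquad\tr(GP)\le\sum_{j\le n+r}x_j,\qquad\tr(GQ)\ge\sum_{j\le n}x_j .
\]
Therefore
\begin{equation}\label{e:Horn}
A(r)-B(n)\le\sum_{j=n+1}^{n+r}x_j\le r\,x_{n+1}.
\end{equation}
Replacing $X$ by $X^*$ interchanges $A$ and $B$. Hence $\gamma_{n+1}\le x_{n+1}$.
\end{proof}

The first inequality in \eqref{e:Horn} belongs to the system of Horn inequalities for the sum $P=Q+T$; see \cite{BLT} for that system in the compact case. We will show that, up to constants, this one family of inequalities determines how small $X$ can be.

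The next lemma is the only matrix computation we need. It realizes the T-transform that takes the pair $(x,-z)$ to the pair $(x-\ell,\ell-z)$.

\begin{lemma}\label{L:2.3}
Let $0<z\le\ell\le\min\{x,h\}$. There is a real positive semidefinite $2\times2$ matrix $R$ with eigenvalues $h$ and $0$ such that
\[
\diag(x,-z)+R\quad\text{has eigenvalues}\quad h+x-\ell\ \text{ and }\ \ell-z,
\]
and such that $R_{22}\le\ell\,(1+h/x)$.
\end{lemma}

\begin{proof}
Set
\[
t:=\frac{\ell\,(h+x+z-\ell)}{h(x+z)},\qquad\text{so that}\qquad1-t=\frac{(h-\ell)(x+z-\ell)}{h(x+z)} .
\]
Thus $0\le t\le1$. Let $R$ be $h$ times the projection onto the vector $(\sqrt{1-t},\sqrt t)$. The matrix $\diag(x+z,0)+R$ has trace $h+x+z$ and determinant $(x+z)ht=\ell(h+x+z-\ell)$. Its eigenvalues are therefore $h+x+z-\ell$ and $\ell$. Subtracting $z$ times the identity gives the first claim. Finally, $R_{22}=ht=\ell\big(1+\frac{h-\ell}{x+z}\big)\le\ell(1+h/x)$.
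\end{proof}

\section{Splitting the eigenvalues into chains}\label{S:3}

In this section $T\ne0$ is selfadjoint of finite rank and $\tr T=0$. Fix an orthonormal basis of eigenvectors for the range of $T$.

We group the eigenvalues by threes. The \emph{positive triple of index} $j$ is $(a_{3j-2},a_{3j-1},a_{3j})$, and the \emph{negative triple of index} $j$ is $(b_{3j-2},b_{3j-1},b_{3j})$. Zero entries are discarded. This leaves $p_0\ge1$ positive and $q_0\ge1$ negative triples, and only the last triple of each sign can have fewer than three entries. Put
\[
\alpha_j:=a_{3j-2}+a_{3j-1}+a_{3j},\qquad\beta_j:=b_{3j-2}+b_{3j-1}+b_{3j},\qquad g_j:=66\,\gamma_{\lceil j/2\rceil}.
\]
These three sequences are nonincreasing. Since $A(3p)-B(3n-3)\le3p\,\gamma_{3n-2}\le3p\,\gamma_n$, and symmetrically, we have for all $p,n\ge1$
\begin{equation}\label{e:triples}
\sum_{j\le p}\alpha_j-\sum_{j<n}\beta_j\le3p\,\gamma_n,\qquad\sum_{j\le p}\beta_j-\sum_{j<n}\alpha_j\le3p\,\gamma_n .
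\end{equation}
Adding these with $n=\lceil p/2\rceil$ gives $\sum_{j=n}^p(\alpha_j+\beta_j)\le6p\,\gamma_n$. The sum has more than $p/2$ terms, so
\begin{equation}\label{e:size}
\alpha_p+\beta_p\le12\,\gamma_{\lceil p/2\rceil}\qquad(p\ge1).
\end{equation}

\subsection*{The procedure}
We place the triples one at a time, working in each sign from the smallest to the largest. The procedure uses two counters $p,q$ and nonnegative \emph{registers} $d_0,\dots,d_{p_0}$ and $e_0,\dots,e_{q_0}$. At the start $p=p_0$, $q=q_0$ and all registers are $0$. At any stage, the triples not yet placed are the positive ones of index at most $p$ and the negative ones of index at most $q$. Write
\[
\alpha'_p:=\alpha_p-d_p\quad(p\ge1),\qquad\beta'_q:=\beta_q-e_q\quad(q\ge1).
\]
As long as $p+q>0$, perform the first of the following steps that applies.
\begin{enumerate}
\item[(A$+$)] If $p\ge1$ and $d_0\ge\alpha'_p$, subtract $\alpha'_p$ from $d_0$ and lower $p$ by $1$.
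\item[(A$-$)] If $q\ge1$ and $e_0\ge\beta'_q$, subtract $\beta'_q$ from $e_0$ and lower $q$ by $1$.
\item[(B$-$)] If $p,q\ge1$ and $\beta_q\le\alpha_p$, choose $j\in\{0\}\cup\{i: p/2\le i<p\}$ for which $d_j$ is smallest. If $d_j+\beta'_q>\alpha_p/3$, replace $j$ by $0$. Then add $\beta'_q$ to $d_j$ and lower $q$ by $1$.
\item[(B$+$)] If $p,q\ge1$ and $\alpha_p<\beta_q$, choose $j\in\{0\}\cup\{i: q/2\le i<q\}$ for which $e_j$ is smallest. If $e_j+\alpha'_p>\beta_q/3$, replace $j$ by $0$. Then add $\alpha'_p$ to $e_j$ and lower $p$ by $1$.
\end{enumerate}
Each step places one triple, of the sign shown in its name, and changes one register. The triples that change a given register form its \emph{chain}. For $j\ge1$, one may think of $d_j$ as a debt run up by negative triples, which the positive triple of index $j$ will pay. Choosing the smallest register is the usual greedy rule of load balancing.

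\begin{lemma}\label{L:3.1}
The following hold at every stage.
\begin{enumerate}
\item[(i)] For $j\ge1$ we have $0\le d_j\le a_{3j}$. Moreover $d_j=0$ if $j<p/2$ or $j=p_0$, and $d_j$ no longer changes once $p\le j$. The same holds with $e,b,q,q_0$ in place of $d,a,p,p_0$.
\item[(ii)] $\displaystyle\sum_{j=0}^pd_j-\sum_{j=0}^qe_j=\sum_{j=1}^p\alpha_j-\sum_{j=1}^q\beta_j$.
\item[(iii)] $d_0\le2\alpha_p$ if $p\ge1$, and $e_0\le2\beta_q$ if $q\ge1$.
\end{enumerate}
The procedure runs until $p=q=0$, and at that point $d_0=e_0$.
\end{lemma}

\begin{proof}
(i) A register $d_j$ with $j\ge1$ changes only in a step (B$-$) with $p/2\le j<p$. Its new value is then at most $\alpha_p/3\le a_{3p-2}\le a_{3j}$. The same argument applies to $e_j$. Inductively, $0<\alpha'_p\le\alpha_p$ and $0<\beta'_q\le\beta_q$, and all registers stay nonnegative. The other claims follow because $p$ and $q$ never increase.

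(ii) Both sides vanish at the start, since $\tr T=0$. Placing a positive triple lowers the left side by $\alpha'_p+d_p=\alpha_p$. Placing a negative triple raises it by $\beta'_q+e_q=\beta_q$. The right side changes by the same amounts.

(iii) The register $d_0$ increases only in a step (B$-$). Before such a step $d_0<\alpha'_p\le\alpha_p$, because (A$+$) does not apply, and the increment is at most $\beta_q\le\alpha_p$. Also, $\alpha_p$ does not decrease when $p$ is lowered. The proof for $e_0$ is symmetric.

Finally, rewrite (ii) as
\[
d_0-e_0=\sum_{j=1}^p(\alpha_j-d_j)-\sum_{j=1}^q(\beta_j-e_j).
\]
All the terms of the two sums are positive. If $q=0<p$, then $d_0\ge\alpha'_p$ and (A$+$) applies. If $p=0<q$, then (A$-$) applies. If $p,q\ge1$, some step clearly applies. If $p=q=0$, the identity reads $d_0=e_0$.
\end{proof}

The final value of $d_j$ (resp.\ $e_j$), $j\ge1$, is the \emph{load} of the positive (resp.\ negative) triple of index $j$. When a triple is placed, one register moves between two values. We call the smaller one the \emph{base} and the larger one the \emph{top} of the triple. By Lemma \ref{L:3.1}(i), top minus base equals the sum of the entries of the triple minus its load.

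\begin{lemma}\label{L:3.2}
The top of a triple of index $k$ is at most $g_k$.
\end{lemma}

\begin{proof}
If the triple is placed by (A$+$) or (A$-$), its top is at most $24\gamma_{\lceil k/2\rceil}$ by Lemma \ref{L:3.1}(iii) and \eqref{e:size}. The other two cases are symmetric, so assume that it is placed by (B$-$). Consider the state just before that step. Then $q=k$; put $n:=\lceil q/2\rceil$.

Since (A$-$) does not apply, $e_0+e_q<\beta_q$. By Lemma \ref{L:3.1}(i), $e_j=0$ for $1\le j<n$, and $e_j\le\beta_j$ for $n\le j<q$. Hence $\sum_{j=0}^qe_j\le\sum_{j=n}^q\beta_j$. Now Lemma \ref{L:3.1}(ii) and \eqref{e:triples} give
\[
\sum_{j=0}^pd_j\le\sum_{j\le p}\alpha_j-\sum_{j<n}\beta_j\le3p\,\gamma_n .
\]
Step (B$-$) compares $\lfloor p/2\rfloor+1>p/2$ of these registers. The smallest of their values, $\mu$, therefore satisfies $\mu\le6\gamma_n$. By \eqref{e:size}, $\mu+\beta'_q\le18\gamma_n$.

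If $\mu+\beta'_q\le\alpha_p/3$, the top is $\mu+\beta'_q$ and we are done. Otherwise $\alpha_p<54\gamma_n$ and the top is $d_0+\beta'_q$. Since (A$+$) does not apply, $d_0<\alpha_p$. So the top is at most $54\gamma_n+12\gamma_n=g_k$.
\end{proof}

We now turn the chains into operators. Part (ii) of the next proposition will be used to pass to infinite rank.

\begin{proposition}\label{P:3.3}
There are positive operators $P,Q$ on the range of $T$ with the following properties.
\begin{enumerate}
\item[(i)] $P-Q=T$ and $s(P)=s(Q)\le66\,D_{12}\gamma$.
\item[(ii)] In the chosen basis, $P$ is a direct sum of blocks of size at most $2$. Let $N\ge1$, and let $\delta>0$ be a lower bound for the entries of all triples of index less than $N$, other than the last triple of each sign. If the basis vector $f$ belongs to a triple of index $k$, then
\[
(Pf,f)\le\max\{g_N,\ g_k(1+g_1/\delta)\}.
\]
\end{enumerate}
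\end{proposition}

\begin{proof}
\emph{Step 1: two diagonal operators.} Consider a triple with entries $x_1\ge x_2\ge x_3$, corresponding basis vectors $f_1,f_2,f_3$, load $\ell$ and base $u$. Define its \emph{heights} by
\[
h_0:=u,\qquad h_1:=h_0+x_1,\qquad h_2:=h_1+x_2-\ell,\qquad h_3:=h_2+x_3 .
\]
A triple with fewer than three entries has load $0$, and we stop at its last entry. Since $\ell\le x_3$, the heights increase weakly from the base to the top. Set
\begin{alignat*}{3}
P_0f_i&:=h_if_i,&\qquad Q_0f_i&:=h_{i-1}f_i&\qquad&\text{if the triple is positive},\\
P_0f_i&:=h_{i-1}f_i,&Q_0f_i&:=h_if_i&&\text{if the triple is negative}.
\end{alignat*}
Then $P_0-Q_0$ agrees with $T$ on all basis vectors except the vectors $f_2$ of the triples with nonzero load.

\emph{Step 2: comparison of the eigenvalue lists.} We count eigenvalues with multiplicity and ignore zeros. The intermediate heights of a triple contribute equally to the lists of $P_0$ and of $Q_0$, so only bases and tops matter. Inspection of the four steps shows the following. A triple that changes a register $d_j$ contributes the old value of that register to $P_0$ and the new value to $Q_0$. A triple that changes a register $e_j$ contributes the old value to $Q_0$ and the new value to $P_0$.

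Every register starts at $0$. So along each chain all contributions cancel in pairs, except for the final value of the register. The final values of $d_0$ and $e_0$ cancel each other, by Lemma \ref{L:3.1}. We conclude:
\begin{equation}\label{e:lists}
\parbox{0.84\textwidth}{the two lists become equal if the loads of the positive triples are deleted from the list of $Q_0$, and the loads of the negative triples are deleted from the list of $P_0$.}
\end{equation}

\emph{Step 3: the T-transforms.} Consider a positive triple of index $j$ with load $\ell>0$, and use the notation of Step 1 for it. The last triple placed on the chain of $d_j$ is negative and has top $\ell$. Let $z$ be the last entry of that negative triple, and let $f'$ be its basis vector. We say that $f'$ is \emph{borrowed} by the positive triple. On the plane with basis $f_2,f'$ we have
\[
T=\diag(x_2,-z),\qquad P_0=\diag(h_1+x_2-\ell,\ \ell-z),\qquad Q_0=\diag(h_1,\ell).
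\]
Here $z\le\ell$, because $\ell-z$ is a height, and $\ell\le x_3\le\min\{x_2,h_1\}$. Let $R$ be given by Lemma \ref{L:2.3} with $x=x_2$ and $h=h_1$. On this plane define $Q:=R$ and $P:=T+R$. Then $P$ has the same eigenvalues as $P_0$ there, while $Q$ has those of $Q_0$ with $\ell$ replaced by $0$.

For a negative triple with load $\ell>0$, make the same construction with the signs interchanged. On the resulting plane $T=\diag(-x_2,z)$, and we define $P:=R$ and $Q:=-T+R$. Then $Q$ has the same eigenvalues as $Q_0$ there, while $P$ has those of $P_0$ with $\ell$ replaced by $0$.

These planes are mutually orthogonal. Indeed, each triple lies on only one chain, so no vector is borrowed twice. Also, a triple with nonzero load has three entries, so its vector $f_2$ is never borrowed. On the basis vectors outside these planes put $P:=P_0$ and $Q:=Q_0$. Then $P,Q\ge0$ and $P-Q=T$. By \eqref{e:lists}, $s(P)=s(Q)$.

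\emph{Step 4: the estimates.} At most $12(n-1)$ basis vectors belong to triples of index at most $2(n-1)$. On all the other basis vectors $P_0$ is at most $g_{2n-1}=66\gamma_n$, by Lemma \ref{L:3.2}. Hence
\[
s_{12(n-1)+1}(P)\le s_{12(n-1)+1}(P_0)\le66\gamma_n ,
\]
which proves (i).

For (ii), note that on the plane attached to a loaded triple of index $j$, the norm of $P$ is one of the heights $h_1,h_2$ of that triple. So it is at most $g_j$. Consequently $(Pf,f)\le g_k$ if $f$ is not borrowed, and $(Pf,f)\le g_N$ if $f$ is borrowed by a triple of index $j\ge N$.

Suppose that $f$ is borrowed by a triple of index $j<N$. That triple has nonzero load, so it is not the last of its sign, and its middle entry satisfies $x_2\ge\delta$. Its load $\ell$ is the top of the triple containing $f$, so $\ell\le g_k$. For either sign, Lemma \ref{L:2.3} now gives
\[
(Pf,f)\le R_{22}\le\ell\,(1+h_1/x_2)\le g_k(1+g_1/\delta).\qedhere
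\]
\end{proof}

If $X$ is a direct sum of weighted shifts in a basis of eigenvectors of $T$, then $X^*X$ commutes with $T$. The following example shows that such solutions do not suffice. Thus the T-transforms in Step 3 cannot be avoided by a better choice of chains.

\begin{example}\label{E:3.4}
Let $N\ge2$ and $L:=N^2$. Let $T$ be a Hermitian matrix whose eigenvalues are $1$, $-1$ and $-1/L$, with multiplicities $N$, $N-1$ and $L$. Then $[X^*,X]=T$ has a solution with $\tr X^*X\le1584N$. But every solution for which $X^*X$ commutes with $T$ has $\tr X^*X\ge(N^2-1)/2$.
\end{example}

\begin{proof}
We have $\gamma_n\le1$ for all $n$, $\gamma_n\le1/N$ for $n>N$, and $\gamma_n=0$ for $n\ge N+L$. So $\sum_n\gamma_n\le2N$, and the first claim follows from Proposition \ref{P:3.3} and \eqref{e:PQ}.

If $P=X^*X$ commutes with $T$, diagonalize $P$, $Q=XX^*$ and $T$ simultaneously. The diagonals of $P$ and $Q$ are the same list up to order. Reduce them modulo $\mathbb Z$ and cancel the positions where $T=\pm1$. The remaining $L$ entries of $Q$ form a list in $\mathbb R/\mathbb Z$ that is invariant under translation by $1/L$. It is therefore a full coset of the subgroup generated by $1/L$. The fractional parts of these entries add up to at least $(L-1)/2$.
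\end{proof}

\section{The extension to operators of infinite rank}\label{S:4}

A uniform bound on singular values does not make a family of operators relatively compact, because the eigenvectors may drift to infinity. Proposition \ref{P:3.3}(ii) excludes this for the operators we have constructed.

\begin{theorem}\label{T:4.1}
Let $T$ be compact and selfadjoint, with $\tr T_+=\tr T_-\le\infty$. Then there is a compact operator $X$ such that $[X^*,X]=T$ and
\[
\gamma_n(T)\le s_n(X)^2\le66\,\gamma_{\lceil n/12\rceil}(T)\qquad\text{for every }n.
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{P:2.2}. By \eqref{e:PQ}, it suffices to find positive compact $P,Q$ with $P-Q=T$ and $s(P)=s(Q)\le66D_{12}\gamma(T)$. We may assume $T\ne0$. Fix an orthonormal basis of eigenvectors for the closure of the range of $T$, and group it into triples as before. Let $g_j:=66\gamma_{\lceil j/2\rceil}(T)$. By Lemma \ref{L:2.1}(iii), $g_j\to0$.

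For $0<m<\tr T_+$, let $T_m$ be obtained from $T$ by replacing each $a_j$ by
\[
\min\{A(j),m\}-\min\{A(j-1),m\},
\]
and each $b_j$ by the same expression with $B$ in place of $A$. In each of the two lists this keeps an initial segment, possibly lowers the next entry, and replaces the rest by zeros. So the new lists are nonincreasing, and $T_m$ has finite rank and trace zero. Every triple of $T_m$, except possibly the last of each sign, is a triple of $T$. Also $\|T_m-T\|\to0$ as $m\uparrow\tr T_+$. Since
\[
\min\{A(r),m\}-\min\{B(n),m\}\le\big(A(r)-B(n)\big)_+ ,
\]
and symmetrically, we have $\gamma(T_m)\le\gamma(T)$. Let $P_m,Q_m$ be given by Proposition \ref{P:3.3} for $T_m$, and extend them by zero to $H$. Then $s(P_m)=s(Q_m)\le66D_{12}\gamma(T)$, and in particular $\|P_m\|\le g_1$.

Let $G_k$ be the projection onto the span of the basis vectors in the triples of index less than $k$, and let $F_k:=I-G_k$. For $N\ge1$ let $\delta_N$ be the smallest nonzero number among $a_1,\dots,a_{3N},b_1,\dots,b_{3N}$. The positive operator $F_kP_mF_k$ is a direct sum of blocks of size at most $2$. Its norm is therefore at most twice its largest diagonal entry. By Proposition \ref{P:3.3}(ii),
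\[
\sup_m\|F_kP_mF_k\|\le2\max\{g_N,\ g_k(1+g_1/\delta_N)\}\qquad\text{for all }k,N .
\]
Letting first $k\to\infty$ and then $N\to\infty$, we see that the left side tends to $0$ as $k\to\infty$. Moreover,
\[
\|P_m-G_kP_mG_k\|\le2\|P_mF_k\|\le2\big(g_1\|F_kP_mF_k\|\big)^{1/2}.
\]
Since each $G_k$ has finite rank, the bounded family $\{P_m\}$ is totally bounded in norm.

Choose $m_i\uparrow\tr T_+$ such that $P_{m_i}$ converges in norm to a positive compact operator $P$. Then $Q_{m_i}=P_{m_i}-T_{m_i}$ converges in norm to $Q:=P-T$, so $Q\ge0$. Singular values are norm continuous, and hence $s(P)=s(Q)\le66D_{12}\gamma(T)$.
\end{proof}

\begin{corollary}\label{C:4.2}
Let $T$ be an $N\times N$ Hermitian matrix of trace zero, and let $\Gamma:=\diag(\gamma_1(T),\dots,\gamma_N(T))$. For every unitarily invariant norm $\Phi$,
\[
\Phi(\Gamma)\le\min\{\Phi(X^*X): [X^*,X]=T\}\le792\,\Phi(\Gamma).
\]
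A single $X$ satisfies the upper bound for all $\Phi$.
\end{corollary}

\begin{proof}
The lower bound follows from Proposition \ref{P:2.2}. For the upper bound, split the first $N$ terms of $D_{12}\gamma$ according to their index modulo $12$. This gives twelve diagonal matrices, each of norm at most $\Phi(\Gamma)$. Now apply Theorem \ref{T:4.1}.
\end{proof}

\section{Applications to operator ideals}\label{S:5}

From now on $\dim H=\infty$, and an \emph{ideal} is a nonzero two-sided ideal of $B(H)$ contained in the compact operators $K(H)$. By Calkin's correspondence \cite{Ca}, an ideal $J$ is determined by the cone $\Sigma(J):=\{s(X): X\in J\}\subset\co$. This cone is invariant under ampliations, and it contains every element of $\co$ that is dominated by one of its members. For the product of two ideals, $\Sigma(IJ)$ consists of the elements of $\co$ dominated by a product $\xi\eta$ with $\xi\in\Sigma(I)$ and $\eta\in\Sigma(J)$. In particular, $X\in J$ if and only if $s(X)^2\in\Sigma(J^2)$. See \cite{DFWW} for these facts.

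\begin{theorem}\label{T:5.1}
Let $J$ be an ideal and let $T$ be compact and selfadjoint. The following are equivalent.
\begin{enumerate}
\item[(i)] $T=[X^*,X]$ for some $X\in J$.
\item[(i$'$)] $T=i[Y,Z]$ for some selfadjoint $Y,Z\in J$.
\item[(ii)] $\gamma(T)\in\Sigma(J^2)$.
\end{enumerate}
Consequently, if $\tr T_+=\tr T_-$, there is a smallest ideal containing a solution of $[X^*,X]=T$ when $T\neq 0$. It is the principal ideal generated by $\diag\gamma(T)^{1/2}$.
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (i$'$). If $X=(Y+iZ)/\sqrt2$ with $Y,Z$ selfadjoint, then $[X^*,X]=i[Y,Z]$. Since ideals are selfadjoint, $X\in J$ if and only if $Y,Z\in J$.

(i) $\Rightarrow$ (ii). By Proposition \ref{P:2.2}, $\gamma(T)\le s(X)^2$.

(ii) $\Rightarrow$ (i). We have $\gamma_n(T)\to0$, so $\tr T_+=\tr T_-$ by Lemma \ref{L:2.1}(iii). The operator $X$ of Theorem \ref{T:4.1} satisfies $s(X)^2\le66D_{12}\gamma(T)\in\Sigma(J^2)$, and hence $X\in J$.
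\end{proof}

For $J=K(H)$ this is the theorem of Fan and Fong, by Lemma \ref{L:2.1}(iii). For the Schatten classes it reads as follows.

\begin{corollary}\label{C:5.2}
Let $0<p<\infty$. A compact selfadjoint operator $T$ is the self-commutator of an element of $\mathcal L_p$ if and only if $\sum_n\gamma_n(T)^{p/2}<\infty$.
\end{corollary}

\begin{example}\label{E:5.3}
(i) Let $T=\diag\langle\sum_n\xi_n,-\xi_1,-\xi_2,\dots\rangle$, where $\xi\in\co$ is summable. Directly from the definition, $\gamma_n(T)=\sum_{j\ge n}\xi_j$. So $T$ is the self-commutator of a Hilbert--Schmidt operator if and only if $\sum_nn\xi_n<\infty$.

(ii) Let $a_n=n^{-\mu}$ and $b_n=n^{-\nu}$, where $0<\mu<\nu<1$. Then $B(n)\asymp n^{1-\nu}$, and $\sum_j(a_j-y)_+\asymp y^{1-1/\mu}$ as $y\to0$. The symmetric estimates hold for $A$ and $b$. Lemma \ref{L:2.1}(ii) gives
\[
\gamma_n(T)\asymp n^{-\mu(1-\nu)/(1-\mu)} .
\]
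Thus $T$ is the self-commutator of an element of $\mathcal L_p$ if and only if $p>\frac2\mu\cdot\frac{1-\mu}{1-\nu}$. By Proposition \ref{P:5.5} below, it is a sum of two such self-commutators as soon as $p>\frac2\mu$.
\end{example}

We can now decide for which ideals the condition of Fan and Fong remains sufficient.

\begin{theorem}\label{T:5.4}
For an ideal $J$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every selfadjoint $T\in J^2$ with $\tr T_+=\tr T_-$ is the self-commutator of an element of $J$.
\item[(ii)] Either $J=K(H)$, or every $\xi\in\Sigma(J^2)$ is summable and $\langle\sum_{j\ge n}\xi_j\rangle\in\Sigma(J^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). The case $J=K(H)$ follows from Theorem \ref{T:4.1}. In the other case the traces are finite and equal, so $\gamma_n(T)\le\sum_{j\ge n}(a_j+b_j)$. Now apply Theorem \ref{T:5.1}.

(i) $\Rightarrow$ (ii). Let $J\ne K(H)$ and choose $\eta\in\co\setminus\Sigma(J^2)$. Suppose that some $a\in\Sigma(J^2)$ is not summable, and let $A(n)$ be its partial sums. Choose $r_k$ with $A(r_k)\ge k+3$. Then choose $n_1<n_2<\cdots$ such that
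\[
A(n_1)\ge2,\qquad A(n_{k+1})\ge2A(n_k),\qquad\eta_{n_k}\le1/r_k .
\]
Define $b_j:=a_j\sum_{\{k:\,n_k\ge j\}}1/A(n_k)$. Then $b\in\co$ and $b\le a$. The partial sums of $b$ are
\[
B(n)=\sum_i\frac{A(\min\{n,n_i\})}{A(n_i)} .
\]
Hence $b$ is not summable, and $B(n)\le k+2$ for $n\le n_{k+1}$. The operator $T:=\diag a\oplus(-\diag b)$ lies in $J^2$, and $\tr T_+=\tr T_-=\infty$. For $n_k\le n\le n_{k+1}$,
\[
\gamma_n(T)\ge\frac{A(r_k)-B(n-1)}{r_k}\ge\frac1{r_k}\ge\eta_n .
\]
So $\eta$ is dominated by a multiple of $\gamma(T)$, and therefore $\gamma(T)\notin\Sigma(J^2)$. By Theorem \ref{T:5.1} this contradicts (i). Thus all elements of $\Sigma(J^2)$ are summable. The condition on the tail sums now follows from Example \ref{E:5.3}(i) and Theorem \ref{T:5.1}.
\end{proof}

The conditions of Theorem \ref{T:5.4} hold for the finite rank ideal and for $\bigcap_{p>0}\mathcal L_p$. They fail for every $\mathcal L_p$.

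Next we compare with sums of self-commutators. For a compact selfadjoint $T$, list the nonzero eigenvalues $\lambda_1,\lambda_2,\dots$ by nonincreasing modulus, followed by zeros if $T$ has finite rank. The theorem of Dykema, Figiel, Weiss and Wodzicki \cite[Theorem 5.6]{DFWW} states that a selfadjoint $T\in J^2$ belongs to $[J,J]$ if and only if there is a $\xi\in\Sigma(J^2)$ with
\begin{equation}\label{e:DFWW}
|\lambda_1+\dots+\lambda_n|\le n\,\xi_n\qquad\text{for all }n .
\end{equation}
The dyadic decomposition customary in that theory shows that two self-commutators are then enough. So Theorem \ref{T:5.1} determines the number of self-commutators required in every case.

\begin{proposition}\label{P:5.5}
A selfadjoint $T\in J^2$ that satisfies \eqref{e:DFWW} for some $\xi\in\Sigma(J^2)$ is a sum of two self-commutators of elements of $J$.
\end{proposition}

\begin{proof}
Enlarging $\xi$, we may assume that $|\lambda_n|\le\xi_n$. Choose orthonormal eigenvectors for the $\lambda_n$. For $k\ge0$ let $E_k$ be the projection onto the span of those with $2^k\le n<2^{k+1}$. Put
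\[
c_k:=2^{-k}\sum_{n<2^k}\lambda_n,\qquad T_k:=TE_k+c_kE_k-c_{k+1}E_{k+1}.
\]
Then $T=\sum_kT_k$ and $\tr T_k=0$. Moreover $\|T_k\|\le2\xi_{m_k}$, where $m_k:=\max\{1,2^k-1\}$. By Theorem \ref{T:4.1}, $T_k=[X_k^*,X_k]$ for some $X_k$ acting on the range of $E_k+E_{k+1}$, with $\|X_k\|^2\le132\,\xi_{m_k}$. For $n<2^{k+2}$ we have $\lceil n/8\rceil\le m_k$. So the direct sum $X$ of the $X_k$ with $k$ even satisfies $s(X)^2\le132D_8\xi$, and so does the direct sum over odd $k$. Both operators lie in $J$, and their self-commutators add up to $T$.
\end{proof}

\begin{remark}\label{R:5.6}
Our results give partial information on commutators with factors in two different ideals $I$ and $J$.

(i) If $\gamma(T)\in\Sigma(IJ)$, then $T=[Y,Z]$ for some $Y\in I$ and $Z\in J$. Indeed, Theorem \ref{T:4.1} gives $T=P-VPV^*$ with $0\le P\in IJ$ and $V$ as in \eqref{e:PQ}. Write $P=P_1P_2$, where $P_1\in I$ and $P_2\in J$ are positive, commute, and vanish on $\ker P$. Take $Y:=P_1V^*$ and $Z:=VP_2$.

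(ii) If $T=i[Y,Z]$ with selfadjoint $Y\in I$ and $Z\in J$, then $\gamma(T)\in\Sigma(IJ)$. Indeed, $T$ is the self-commutator of $(tY+it^{-1}Z)/\sqrt2$ for every $t>0$. Proposition \ref{P:2.2} gives $\gamma_{2n-1}(T)\le\frac12\big(ts_n(Y)+t^{-1}s_n(Z)\big)^2$. Taking the infimum over $t$ yields $\gamma_{2n-1}(T)\le2s_n(Y)s_n(Z)$.

(iii) We do not know whether the converse of (ii) holds when $I\ne J$. The converse of (i) is false. A rank one projection is a commutator of two compact operators \cite{An}, although its sequence $\gamma$ is constantly $1$.
\end{remark}

\end{document}
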